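\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\newword}[1]{\emph{\textbf{#1}}}
\newcommand{\comp}[1]{\mathbf{#1}}
\newcommand{\basis}[1]{\langle #1\rangle}
\newcommand{\wt}{\mathbf{wt}}
\newcommand{\sh}{\mathbf{sh}}
\newcommand{\sgn}{\mathbf{sign}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\key}{\kappa}
\newcommand{\h}{\mathfrak{h}}

\title{A Short Proof of the Snake Formula for Key Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ehrhard's signed expansion of key polynomials into complete flagged homogeneous polynomials, based on one commutation relation between removing a snake and removing a cell. Operators that add a cell give an independent proof of the nonnegative expansion in the other direction.
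\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}\label{sec:intro}
%
The Kostka matrix expresses the complete homogeneous symmetric polynomials in the Schur basis. Its entries count Young tableaux, and E\u{g}ecio\u{g}lu and Remmel showed that the entries of its inverse are signed counts of special rim hook tabloids \cite{ER90}. In the full polynomial ring the role of the Schur basis is played by Demazure's key polynomials $\key_{\comp a}$ \cite{Dem74}. Ehrhard paired these with the complete flagged homogeneous polynomials $\h_{\comp a}$ and lifted both rules \cite{Ehr23}. The key expansion of $\h_{\comp b}$ counts skyline fillings, while the $\h$ expansion of $\key_{\comp b}$ is a signed sum over decompositions of a diagram into snakes. The second result, which we call the snake formula, is our main subject.

The only earlier proof we know is Ehrhard's. It strips off the first snake to reduce the formula to a recurrence. When the bottom row of the diagram is nonempty, the recurrence is proved by a sign-reversing involution on pairs of a snake and a filling, whose construction and verification take six lemmas. The other diagrams are reached through the key expansion of $\h_{\comp b}$, which in turn comes from Lascoux's nonsymmetric Cauchy identity \cite{Las03} or from a flagged RSK correspondence.

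We keep Ehrhard's recurrence, and the plan of treating a nonempty bottom row first, but we prove the recurrence one column at a time. This separates the tableaux from the snakes. The only thing done to a tableau is to erase its rightmost $1$, and the only thing done to a snake is to delete the top cell of its last column. A Demazure operator then takes care of empty rows, so neither the Cauchy identity nor an insertion algorithm is needed. All we import are two standard descriptions of key polynomials, by operators and by tableaux.

The method of encoding tableaux by products of operators that add or remove a cell is due to Fomin \cite{Fom95} and Fomin and Greene \cite{FG98}. Up to reversing the order of the parts, our removal operators appear in the Pieri rule of Haglund, Luoto, Mason, and van Willigenburg for quasisymmetric Schur functions \cite{HLMW11a}. Tewari used related operators on compositions to obtain a Murnaghan--Nakayama rule \cite{Tew16}. Our contribution is the relation between these operators and snakes in Lemma \ref{lem:commute}.

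Section \ref{sec:bases} recalls the two bases. Section \ref{sec:snakes} states and proves the snake formula for all weak compositions. Section \ref{sec:kostka} is a supplement, not used in that proof, which derives Ehrhard's nonnegative expansion from Demazure operators alone.

%
\section{Two Bases for Polynomials}\label{sec:bases}
%
Fix $n$ and let $R=\mathbb Z[x_1,\ldots,x_n]$. Elements of $\mathbb N^n$ are called \newword{weak compositions}, and the weakly decreasing ones are \newword{partitions}. We write $\varepsilon_r$ for the $r$th unit vector, and $h_k$ for the sum of all monomials of degree $k$ in the indicated variables.

\begin{definition}[\cite{Ehr23}]
The \newword{complete flagged homogeneous polynomials} are the products
\[
\h_{\comp a}=h_{\comp a_1}(x_1)\,h_{\comp a_2}(x_1,x_2)\cdots h_{\comp a_n}(x_1,\ldots,x_n),\qquad \comp a\in\mathbb N^n.
\]
\end{definition}

For $1\le i<n$ the \newword{Demazure operator} $\pi_i$ acts on $R$ by
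\[
\pi_if=\frac{x_if-x_{i+1}f(\ldots,x_{i+1},x_i,\ldots)}{x_i-x_{i+1}}.
\]
Its values are symmetric in $x_i,x_{i+1}$, and it commutes with multiplication by any polynomial having this symmetry. Since $\pi_ix_i^k=h_k(x_i,x_{i+1})$, it follows that
\begin{equation}\label{eq:pi-h}
\pi_i\,h_k(x_1,\ldots,x_i)=h_k(x_1,\ldots,x_{i+1}).
\end{equation}
Let $\sigma_i\comp a$ be the result of sorting parts $i$ and $i+1$ of $\comp a$ into weakly increasing order. The \newword{key polynomials} \cite{Dem74,RS95} are the unique family with $\key_\lambda=x^\lambda$ for partitions $\lambda$ and
\begin{equation}\label{eq:pi-key}
\pi_i\key_{\comp a}=\key_{\sigma_i\comp a}
\end{equation}
for all $\comp a$ and $i$. In particular, $\key_{\comp a}$ is symmetric in $x_i,x_{i+1}$ when $\comp a_i\le\comp a_{i+1}$.

A \newword{cell} $(c,r)$ sits in column $c$ and row $r$, where rows are numbered upward. The \newword{key diagram} $\D(\comp a)$ consists of the cells with $1\le c\le\comp a_r$. A \newword{filling} $T$ of \newword{shape} $\sh(T)=\comp a$ gives each of these cells an entry in $\{1,\ldots,n\}$, and its \newword{weight} $\wt(T)$ lists the multiplicities of the entries.

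\begin{definition}[\cite{Ass18}]\label{def:sskt}
A filling is a \newword{semi-standard key tableau} (SSKT) if
\begin{enumerate}[(i)]
\item rows weakly decrease from left to right, and entries in row $r$ are at most $r$,
\item no column repeats an entry, and
\item whenever an entry $i$ lies above a larger entry $k$ in the same column, there is an entry $j>i$ immediately right of $k$.
\end{enumerate}
\end{definition}

The next theorem is Assaf's form of the skyline formula \cite{HHL08,Mas09}, which is also the starting point in \cite{Ehr23}. It is stated with exactly these conventions in \cite[\S3.1]{AS18}.

\begin{theorem}[\cite{Ass18}]\label{thm:sskt}
We have $\key_{\comp a}=\sum_Tx^{\wt(T)}$, summed over the SSKT of shape $\comp a$.
\end{theorem}

%
\section{The Snake Formula}\label{sec:snakes}
%
Snakes are skew shapes in the \newword{key poset} of Assaf and van Willigenburg \cite{AW22}. In this order $\comp a\preceq\comp b$ means that $\D(\comp a)\subseteq\D(\comp b)$ and
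\[
\comp b_i\le\comp b_j\ \Longrightarrow\ \comp a_i\le\comp a_j\qquad\text{for all }i<j.
\]
We then write $\comp b/\comp a=\D(\comp b)\setminus\D(\comp a)$.

Call two distinct cells \newword{neighbors} if they are in the same column, or have the form $(c,s),(c+1,r)$ with $r\le s$. A set of cells is \newword{weakly connected} if its graph of neighbors is connected. A \newword{forbidden triple} consists of cells $(c,s),(c+1,s),(c+1,r)$ with $r<s$. A set $S$ of cells meeting exactly $k\ge1$ rows has $\sgn(S)=(-1)^{k-1}$, and we put $\sgn(\emptyset)=1$.

\begin{definition}[\cite{Ehr23}]
A \newword{snake} of $\comp b$ is a set $\comp b/\comp a$, with $\comp a\preceq\comp b$, that is weakly connected (or empty) and contains no forbidden triple. The \newword{special} snakes are the empty one and those containing the first cell of the lowest nonempty row of $\D(\comp b)$.

A \newword{special snake tabloid} of shape $\comp b$ is a sequence $U=(S_1,\ldots,S_n)$ obtained by dismantling $\D(\comp b)$ in $n$ steps. Step $i$ removes a special snake $S_i$ of the key diagram that remains, and $S_i$ is empty exactly when row $i$ of that diagram is empty. We set
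\[
\wt(U)=(|S_1|,\ldots,|S_n|),\qquad \sgn(U)=\sgn(S_1)\cdots\sgn(S_n).
\]
\end{definition}

Here is the main theorem.

\begin{theorem}[{\cite[Thm~7.6]{Ehr23}}]\label{thm:snakes}
Every weak composition $\comp b$ satisfies
\[
\key_{\comp b}=\sum_U\sgn(U)\,\h_{\wt(U)},
\]
where $U$ ranges over the special snake tabloids of shape $\comp b$.
\end{theorem}

For example, the first snake of a tabloid of shape $(1,0,2)$ is either the cell $(1,1)$ or the whole diagram, and $\key_{102}=\h_{102}-\h_{300}$.

The proof takes place in the free $R$-module $V$ with basis $\{\basis{\comp a}\mid\comp a\in\mathbb N^n\}$. For $c\ge1$ define an $R$-linear operator on $V$ by
\[
d_c\basis{\comp b}=x_1\basis{\comp b-\varepsilon_r},\qquad\text{where $r$ is least with $\comp b_r=c$,}
\]
and $d_c\basis{\comp b}=0$ if no part equals $c$. The choice of $r$ ensures $\comp b-\varepsilon_r\preceq\comp b$. For $c\ge0$ let $F_c:V\to R$ be the $R$-linear map with
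\[
F_c\basis{\comp b}=\sum_Tx^{\wt(T)},
\]
summed over the SSKT of shape $\comp b$ having no $1$ to the right of column $c$. Our first lemma is a semi-standard version of the correspondence in \cite{AW22} between standard key tableaux and saturated chains in the key poset.

\begin{lemma}\label{lem:erase}
For $c\ge1$ we have $F_c=F_{c-1}(1+d_c)$.
\end{lemma}
\begin{proof}
The difference $(F_c-F_{c-1})\basis{\comp b}$ counts the SSKT whose rightmost $1$ is in column $c$. This $1$ ends its row by (i), and no lower row has length $c$ by (iii). So it occupies the cell that $d_c$ removes. Erasing it leaves an SSKT, because a $1$ never serves as the entry $j$ in (iii), and all remaining $1$'s are left of column $c$.

Conversely, take such an SSKT of the smaller shape and restore the cell with entry $1$. Conditions (i) and (ii) clearly hold. Every cell below the new one is in a row longer than $c$, so it has an entry greater than $1$ immediately to its right. This gives (iii). Hence $F_c-F_{c-1}=F_{c-1}d_c$.
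\end{proof}

Next we build an operator that removes snakes. For a subset $S$ of a key diagram, let $S^+=S\cup\{(0,1)\}$ and
\[
w(S)=\begin{cases}
\sgn(S^+)\,x_1^{|S|}&\text{if $S^+$ is weakly connected with no forbidden triple,}\\
0&\text{otherwise.}
\end{cases}
\]
For $c\ge0$ define an $R$-linear operator on $V$ by
\[
Y_c\basis{\comp b}=\sum_{\comp a}w(\comp b/\comp a)\basis{\comp a},
\]
summed over those $\comp a\preceq\comp b$ for which $\comp a_1=0$ and $\comp b/\comp a$ has no cell right of column $c$. The extra cell $(0,1)$ is in no forbidden triple, and its only possible neighbor is $(1,1)$. Thus if $\comp b_1>0$, then $Y_c$ removes each nonempty special snake $S$ of $\comp b$ lying in the first $c$ columns, with coefficient $\sgn(S)\,x_1^{|S|}$.

\begin{lemma}\label{lem:commute}
For $c\ge1$ we have $(1+d_c)Y_c=Y_{c-1}(1+d_c)$.
\end{lemma}
\begin{proof}
Let $W$, $A$, $B$ be the coefficients of $\basis{\comp a}$ in
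\[
(Y_c-Y_{c-1})\basis{\comp b},\qquad Y_{c-1}d_c\basis{\comp b},\qquad d_cY_c\basis{\comp b}
\]
respectively. We must show $W=A-B$. All three vanish unless $\comp a\preceq\comp b$, $\comp a_1=0$, and the last column meeting $S=\comp b/\comp a$ is column $c$, so assume this. Let $z=(c,s)$ be the top cell of $S$ in that column and put $v=x_1w(S\setminus\{z\})$. A row that meets $S$ in column $c$ must end there, and $\comp a\preceq\comp b$ then gives
\begin{equation}\label{eq:column}
(c,r)\in S\iff r\le s\text{ and }\comp b_r=c.
\end{equation}
Let \emph{left} be the condition that $(c-1,s)\in S^+$, and \emph{below} the condition that $S$ has a second cell in column $c$. The lemma follows from this table, whose last three columns we now verify.
\[
\begin{array}{l|rrr}
 & W & A & B\\ \hline
\text{left and below} & 0 & 0 & 0\\
\text{below only} & -v & 0 & v\\
\text{left only} & v & v & 0\\
\text{neither, but $z$ has a neighbor in $S^+$} & -v & 0 & v\\
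\text{$z$ has no neighbor in $S^+$} & 0 & v & v
\end{array}
\]

\emph{Column $W$.} Here $W=w(S)$. The neighbors of $z$ in $S^+$ are below it in column $c$ or weakly above it in column $c-1$, so any two of them are neighbors of each other. Therefore $S^+$ is weakly connected exactly when $S^+\setminus\{z\}$ is weakly connected and contains a neighbor of $z$. Moreover, $z$ belongs to a forbidden triple exactly when left and below both hold, and deleting $z$ changes the sign exactly when left fails.

\emph{Column $A$.} If below holds then $A=0$, since $Y_{c-1}d_c$ takes only one cell from column $c$. Otherwise $d_c$ removes $z$ by \eqref{eq:column}, so $A=v$ if $\comp a\preceq\comp b-\varepsilon_s$ and $A=0$ if not. As $\comp a\preceq\comp b$, this relation fails exactly when
\begin{equation}\label{eq:obstruction}
\comp b_j=c-1\text{ and }\comp a_j<\comp a_s\qquad\text{for some }j>s.
\end{equation}
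In the last two lines of the table $\comp a_s=c-1$, so \eqref{eq:obstruction} says that $S$ has a cell $(c-1,j)$ with $j>s$, that is, a neighbor of $z$. In the third line \eqref{eq:obstruction} would force $\comp a_j<\comp a_s\le c-2$. Then $(c-2,j),(c-1,j),(c-1,s)$ is a forbidden triple in $S\setminus\{z\}$ and $v=0$. So in that line $A=v$ either way.

\emph{Column $B$.} A contribution to $B$ passes through some $\comp a'\preceq\comp b$ with $\comp a'_1=0$ whose diagram is $\D(\comp a)$ together with one cell $(c,r)\in S$. If $r<s$ we would have $\comp b_r=\comp b_s$ and $\comp a'_r>\comp a'_s$, so this cell is $z$. Thus $B=0$ unless $\comp a_s=c-1$ and $s\ne1$, which is to say unless left fails. When left does fail, let $\comp a'=\comp a+\varepsilon_s$. We have $\comp a'\preceq\comp b$, because $j>s$ and $\comp b_j\ge c$ imply $\comp a_j\ge c$ by the choice of $z$. We also have $d_c\basis{\comp a'}=x_1\basis{\comp a}$, because a row $r<s$ with $\comp a_r=c$ would have $\comp b_r=c$ and contradict \eqref{eq:column}. Hence $B=v$.
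\end{proof}

The two lemmas combine to give the recurrence behind the formula.

\begin{proposition}\label{prop:recurrence}
If $\comp b_r$ is the first nonzero part of $\comp b$, then
\[
\key_{\comp b}=\sum_{S=\comp b/\comp a}\sgn(S)\,h_{|S|}(x_1,\ldots,x_r)\,\key_{\comp a},
\]
summed over the nonempty special snakes of $\comp b$.
\end{proposition}
\begin{proof}
We claim $F_cY_c=F_c$ for all $c\ge0$. The operator $Y_0$ fixes $\basis{\comp a}$ if $\comp a_1=0$ and kills it otherwise. In the second case $F_0$ kills it too, since row $1$ of an SSKT contains only $1$'s. This proves the claim for $c=0$, and by Lemmas \ref{lem:erase} and \ref{lem:commute} and induction,
\[
F_cY_c=F_{c-1}(1+d_c)Y_c=F_{c-1}Y_{c-1}(1+d_c)=F_{c-1}(1+d_c)=F_c.
\]
Evaluate at $\basis{\comp b}$ with $c=\max_i\comp b_i$. By Theorem \ref{thm:sskt} this is the case $r=1$.

For $r>1$, let $\comp b'$ be obtained by sliding row $r$ of $\comp b$ down into the empty row $r-1$. The nonempty rows keep their relative order, so the slide matches the nonempty special snakes of $\comp b$ with those of $\comp b'$. It preserves their sizes, their signs, and the remaining shapes $\comp a$, all of which have $\comp a_1=\cdots=\comp a_r=0$. By induction on $r$ the identity holds for $\comp b'$, and we apply $\pi_{r-1}$ to it. The left side becomes $\key_{\comp b}$ by \eqref{eq:pi-key}. On the right each $\key_{\comp a}$ is symmetric in $x_{r-1},x_r$, so \eqref{eq:pi-h} gives the stated sum.
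\end{proof}

For instance, the five nonempty special snakes of $(1,2,1)$ give
\[
\key_{121}=x_1\key_{021}-x_1^2\key_{020}+x_1^3\key_{010}-x_1^3\key_{001}+x_1^4.
\]

\begin{proof}[Proof of Theorem \ref{thm:snakes}]
Use induction on the number of cells, both sides being $1$ for the empty diagram. Let $\comp b_r$ be the first nonzero part. A special snake tabloid $U$ of shape $\comp b$ begins with $r-1$ empty snakes and a nonempty special snake $S=\comp b/\comp a$. For fixed $S$, replacing $S$ by $\emptyset$ is a bijection onto the special snake tabloids $U'$ of shape $\comp a$, and
\[
\sgn(U)\,\h_{\wt(U)}=\sgn(S)\,h_{|S|}(x_1,\ldots,x_r)\cdot\sgn(U')\,\h_{\wt(U')}.
\]
Sum over $U'$ by the inductive hypothesis, and then over $S$ by Proposition \ref{prop:recurrence}.
\end{proof}

%
\section{The Kostka Analogue}\label{sec:kostka}
%
The opposite change of basis can be found by adding cells instead of removing them. It is indexed by a reversed form of Mason's semi-skyline augmented fillings \cite{Mas08}. Extend a filling $T$ by the \newword{basement} entries $T(0,r)=r$, and by $T(c,r)=\infty$ past the end of row $r$.

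\begin{definition}\label{def:ssaf}
A filling $T$ of shape $\comp a$ is a \newword{reverse SSAF} if its rows, including the basement, weakly increase and for all $r<s$ it satisfies
\begin{enumerate}[(I)]
\item $T(c,s)\notin[T(c,r),T(c+1,r)]$ for $0\le c\le\comp a_s$, in case $\comp a_r>\comp a_s$;
\item $T(c+1,r)\notin[T(c,s),T(c+1,s)]$ for $0\le c<\comp a_r$, in case $\comp a_r\le\comp a_s$.
\end{enumerate}
\end{definition}

This is the definition in \cite{Ehr23}. Avoiding the endpoints of the intervals is the non-attacking condition there, and avoiding their interiors rules out inversion triples of Types I and II.

\begin{theorem}[{\cite[Thm~4.12]{Ehr23}}]\label{thm:kostka}
We have $\h_{\comp b}=\sum_T\key_{\sh(T)}$, summed over the reverse SSAF of weight $\comp b$.
\end{theorem}

Fix $m\le n$ and regard $\mathbb N^m$ as a subset of $\mathbb N^n$ by appending zeros. For $c\ge1$ and $\comp a\in\mathbb N^m$ let $u_c\basis{\comp a}=\basis{\comp a+\varepsilon_r}$, where $r\le m$ is greatest with $\comp a_r=c-1$, and let $u_c\basis{\comp a}=0$ if there is no such $r$. Also put $K\basis{\comp a}=\key_{\comp a}$ and $\sigma_i\basis{\comp a}=\basis{\sigma_i\comp a}$. We extend these maps $\mathbb Z$-linearly, and coefficientwise to power series in a new variable $y$.

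We need a Pieri rule. The products in question are among those expanded by Haglund, Luoto, Mason, and van Willigenburg \cite{HLMW11b}, but a direct argument is available.

\begin{lemma}\label{lem:pieri}
For $\comp a\in\mathbb N^m$ we have
\[
h_k(x_1,\ldots,x_m)\,\key_{\comp a}=\sum_{c_1<\cdots<c_k}Ku_{c_k}\cdots u_{c_1}\basis{\comp a}.
\]
\end{lemma}
\begin{proof}
The right side is the coefficient of $y^k$ in $KH\basis{\comp a}$, where
\[
H=\cdots(1+yu_2)(1+yu_1),\qquad H^{-1}=\sum_{k_1,k_2,\ldots\ge0}(-y)^{k_1+k_2+\cdots}u_1^{k_1}u_2^{k_2}\cdots.
\]
On a given basis vector only finitely many terms of each degree are nonzero. It suffices to prove
\begin{equation}\label{eq:dual}
KH^{-1}=(1-yx_1)\cdots(1-yx_m)\,K.
\end{equation}

Each $u_c$ commutes with $\sigma_i$ for $i<m$. This is clear unless $u_c$ changes part $i$ or $i+1$, and then it holds because $u_c$ keeps a weakly increasing pair weakly increasing. By \eqref{eq:pi-key}, both sides of \eqref{eq:dual} therefore turn $\sigma_i$ into $\pi_i$. So we need only compare them on $\basis\lambda$ for a partition $\lambda\in\mathbb N^m$.

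Let block $c$ be the interval of indices $i\le m$ with $\lambda_i=c-1$. The operator $u_1^{k_1}u_2^{k_2}\cdots$ adds $1$ to the last $k_c$ parts in each block $c$, and gives zero if some block is too short. The result is reached by sorting within blocks from the partition in which the first $k_c$ parts are raised instead. The corresponding $\pi_i$ commute with multiplication by $x^\lambda$. They send the product of the first $k_c$ variables of block $c$ to the elementary symmetric polynomial $e_{k_c}$ in that block, since $\key_{(0,\ldots,0,1,\ldots,1)}$ is elementary symmetric. Thus
\[
Ku_1^{k_1}u_2^{k_2}\cdots\basis\lambda=x^\lambda\prod_ce_{k_c}(x_i\mid i\text{ in block }c),
\]
and summing gives \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kostka}]
Starting from the empty diagram, multiply by $h_{\comp b_m}(x_1,\ldots,x_m)$ for $m=1,\ldots,n$ using Lemma \ref{lem:pieri}, and write $m$ in the cells added at stage $m$. This expresses $\h_{\comp b}$ as $\sum_T\key_{\sh(T)}$ over certain fillings of weight $\comp b$. No filling occurs twice, because its cells must be added in increasing order of their entries, with ties broken from left to right.

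A filling of weight $\comp b$ occurs exactly when its rows weakly increase from the basement on, its columns have distinct entries, and no cell $(c+1,r)$ with entry $m$ is added while a row $s$ with $r<s\le m$ has length $c$. Such a row $s$ is one with $T(c,s)\le m<T(c+1,s)$. So the last two requirements together say that the condition in (II) holds for all $r<s$, whatever the lengths of the rows.

It remains to show that the conditions in (I) and (II) are equivalent when the shape $\comp a$ has $\comp a_r>\comp a_s$. Write $p_c=T(c,r)$ and $q_c=T(c,s)$. Both conditions follow from
\begin{equation}\label{eq:separate}
p_{c+1}<q_c\qquad\text{for }0\le c\le\comp a_s.
\end{equation}
Under (I), $p_c<q_c$ implies $p_{c+1}<q_c\le q_{c+1}$, so \eqref{eq:separate} follows by moving right from $p_0<q_0$. Under (II), $p_{c+1}<q_{c+1}$ implies $p_c\le p_{c+1}<q_c$, so \eqref{eq:separate} follows by moving left from $p_{\comp a_s+1}<q_{\comp a_s+1}=\infty$.
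\end{proof}

\end{document}
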